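\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\operatorname{vol}}

\title[The Multiplicative Ergodic Theorem without compactness]{The Multiplicative Ergodic Theorem on Banach spaces holds at every exponent of finite multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Multiplicative Ergodic Theorem for cocycles of bounded operators on a Banach space which assumes no form of compactness. The set of all Lyapunov exponents is non-random, as are the multiplicities. Every exponent of finite multiplicity, whether above or below the index of compactness, is an exact growth rate for vectors and enters an exact formula for volume growth. Examples show that finite multiplicity cannot be dispensed with.
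\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Introduction}

This paper shows that the Multiplicative Ergodic Theorem (MET) for a cocycle of operators on a Banach space is valid at every Lyapunov exponent of finite multiplicity, wherever that exponent lies in the spectrum.

The theorem of Oseledets \cite{O} was extended to compact operators on Hilbert spaces by Ruelle \cite{R}, and to Banach spaces by Ma\~n\'e \cite{M}, Thieullen \cite{T} and Lian and Lu \cite{LL}. Injectivity of the operators is not needed, even for the splitting \cite{FLQ,GQ14,Lee}. Blumenthal \cite{B} and Gonz\'alez-Tokman and Quas \cite{GQ15} gave proofs based on the growth of finite dimensional volumes. This approach has since been carried to measurable fields of Banach spaces by Ghani Varzaneh and Riedel \cite{VR}. Zaidan \cite{Z} has recently made it effective, under measurability hypotheses which allow nonseparable spaces such as $BV$.

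All of these Banach space theorems stop at the \emph{index of compactness} $l_\alpha$, the exponential growth rate of the measure of noncompactness of the iterates. They describe the finitely or countably many exponents above $l_\alpha$, and leave the remaining vectors in a single unresolved subspace. If the cocycle is not quasicompact, that subspace is the whole space. The results we know of that resolve the spectrum further rely on special structure in a Hilbert space. They concern unitary-plus-compact operators \cite{R}, Hilbert--Schmidt perturbations of the identity \cite{KM}, or von Neumann algebras with a trace \cite{BHL}.

For an arbitrary cocycle, exponents can still be defined as upper limits, and each has a multiplicity. They may fill an interval or a Cantor set. We prove that this whole spectrum is non-random, and that the restriction $\la>l_\alpha$ in the MET can be replaced by the condition that $\la$ have finite multiplicity. No gap above $\la$ is assumed, nor any invariant splitting of the ambient space, and the slow space at $\la$ may have infinite codimension. We also extend the volume growth formula of \cite{B} in two ways: to every subspace whose exponents have finite multiplicity, and to generic subspaces of every dimension, with no condition on multiplicities. Finally, we show that an exponent of infinite multiplicity need not be the exact growth rate of even one vector.

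The starting point is that finite multiplicity forces a gap in the spectrum just below $\la$, and that such a gap forces the slow spaces to be closed. The gap and the closedness come from Baire's theorem, in the spirit of the theory of the local spectral radius of one operator \cite{Da,Mu}. The volume method of \cite{R,B,GQ15} can then be run inside the slow spaces. Proposition \ref{prop:ruelle} below is a variant of Ruelle's argument as adapted in \cite[Proposition 3.4]{B}. Lemma \ref{lem:tempered} and the series in Section \ref{sec:split} are standard devices; compare \cite{M,LL}.

The results are stated in the rest of this section. Section 2 treats a single sequence of operators, and Section 3 contains the ergodic part of the proof. The examples are in Appendix A, and measurability is dealt with in Appendix B.

\subsection{Statement of Results}

\subsubsection{Volumes, exponents and multiplicities}

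Let $(\Bc,|\cdot|)$ be a real Banach space. As in \cite{B}, each $q$-dimensional subspace $E$ carries the Haar measure which gives its unit ball the volume of the Euclidean unit ball of $\R^q$. For a bounded operator $A$, we write $\det(A|E)$ for the factor by which $A$ scales volume on $E$, which is $0$ if $A|_E$ is not injective. We put $V_q(A)=\sup\{\det(A|E):\dim E=q\}$.

Let $f$ be an ergodic measure preserving transformation of a complete probability space $(X,\Fc,\mu)$, not necessarily invertible. Let $x\mapsto T_x\in L(\Bc)$ be a cocycle, write $T^n_x=T_{f^{n-1}x}\cdots T_x$, and assume throughout that
\begin{equation}\label{eq:int}
\int_X\log^+\|T_x\|\,d\mu(x)<\infty .
\end{equation}
For $v\in\Bc$ and $\la\in\R$ define
\begin{gather*}
\chi(x,v)=\limsup_{n\to\infty}\frac1n\log|T^n_xv|,\\
F_\la(x)=\{v:\chi(x,v)\le\la\},\qquad F^-_\la(x)=\{v:\chi(x,v)<\la\},\qquad
m(x,\la)=\dim F_\la(x)/F^-_\la(x).
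\end{gather*}
The subspaces $F_\la(x)$ and $F_\la^-(x)$ need not be closed. We call $\la$ a \emph{Lyapunov exponent} at $x$ if its \emph{multiplicity} $m(x,\la)\in\{0,1,\dots,\infty\}$ is positive. The value $-\infty$ is not counted as an exponent; if $\chi(x,v)=-\infty$, the upper limit is automatically a limit.

Our measurability hypothesis is the following.
\begin{itemize}
\item[(M)] There is a $\sigma$-algebra $\Sc$ making $\Bc$ a standard Borel space, for which the vector operations, the norm, and the map $(x,v)\mapsto T_xv$ from $X\times\Bc$ to $\Bc$ are measurable.
\end{itemize}
Every strongly measurable cocycle on a separable Banach space satisfies (M). So does a strongly measurable cocycle on $L^1[0,1]$ whose operators act boundedly on $\Bc=BV[0,1]$, with $\Sc$ inherited from $L^1$. The uniformly measurable cocycles of \cite{B}, on an arbitrary Banach space, are treated in Theorem \ref{thm:uniform}.

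A Borel subset $G$ of a Banach space is \emph{prevalent} if some compactly supported probability measure gives full measure to every translate of $G$; supersets of such sets are also called prevalent. Prevalent sets are dense, and countable intersections of them are prevalent \cite{HSY}.

\subsubsection{Statement of the MET}

\begin{thm}\label{thm:main}
Let $T$ satisfy \textup{(M)} and \eqref{eq:int}. There are a function $m:\R\to\{0,1,\dots,\infty\}$ and a set $\Gamma$ of full measure, with $f\Gamma\subset\Gamma$, such that the following hold for every $x\in\Gamma$.
\begin{enumerate}
\item \textup{(Spectrum)} We have $m(x,\la)=m(\la)$ for all $\la\in\R$, and the set $\Sigma=\{\la:m(\la)>0\}$ is bounded above. If $m(\la)<\infty$, then some interval $(\la-\delta,\la)$ is disjoint from $\Sigma$, and $F_\la(x)$ and $F_\la^-(x)$ are closed.

\item \textup{(Exact growth)} If $0<m(\la)<\infty$, then
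\[
\lim_{n\to\infty}\frac1n\log|T^n_xv|=\la\qquad\text{for every }v\in F_\la(x)\setminus F^-_\la(x).
\]
More precisely, $\frac1n\log\|T^n_x|_{F_\la(x)}\|\to\la$ and $\frac1n\log\gamma_n(x,\la)\to\la$, where
\[
\gamma_n(x,\la)=\inf_{v\in F_\la(x)\setminus F_\la^-(x)}\frac{d(T^n_xv,F^-_\la(f^nx))}{d(v,F^-_\la(x))}.
\]

\item \textup{(Volume growth)} Let $E\subset\Bc$ be a finite dimensional subspace such that, for every nonzero $v\in E$, $\chi(x,v)$ is an exponent of finite multiplicity. Then
\begin{equation}\label{eq:volgrowth}
\lim_{n\to\infty}\frac1n\log\det(T^n_x|E)=\sum_\la\la\cdot\dim\frac{E\cap F_\la(x)}{E\cap F^-_\la(x)}.
\end{equation}

\item \textup{(Generic volume growth)} Let $\la\in\R$ be such that $F_\la(x)$ is closed; this is automatic unless $\Sigma$ contains an interval $(\la,\la+\delta)$. List the exponents in $(-\infty,\la]$ from the top, with multiplicity, as $\kappa_1\ge\kappa_2\ge\cdots$, continuing with $-\infty$ if they run out. Then for every integer $1\le q\le\dim F_\la(x)$ and a prevalent set of $(v_1,\dots,v_q)\in F_\la(x)^q$,
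\[
\lim_{n\to\infty}\frac1n\log\det(T^n_x|\langle v_1,\dots,v_q\rangle)=\lim_{n\to\infty}\frac1n\log V_q(T^n_x|_{F_\la(x)})=\kappa_1+\dots+\kappa_q .
\]

\item \textup{(Splitting)} Suppose that $f$ is invertible and $0<m(\la)<\infty$. There are subspaces $E_\la(x)$, having a measurable basis, such that
\[
F_\la(x)=E_\la(x)\oplus F^-_\la(x),\qquad T_xE_\la(x)=E_\la(fx).
\]
The associated projections $\pi_x:F_\la(x)\to E_\la(x)$ satisfy $\frac1n\log\|\pi_{f^{\pm n}x}\|\to0$. The preimages $v_{-n}\in E_\la(f^{-n}x)$ of any nonzero $v\in E_\la(x)$ satisfy $\frac1n\log|v_{-n}|\to-\la$.
\end{enumerate}
\end{thm}

The list in (4) is well defined by (1); see Lemma \ref{lem:baire}(c). The slow spaces are measurable in the sense of Lemma \ref{lem:meas}(a). If $E$ contains a nonzero vector with $\chi(x,v)=-\infty$, the limit in \eqref{eq:volgrowth} is trivially $-\infty$. Hence, \emph{if all multiplicities are finite, then every vector and every finite dimensional subspace has an exact growth rate.}

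\begin{rmk}
For large $\la$ we have $F_\la(x)=\Bc$. Item (4) then identifies $\kappa_1,\kappa_2,\dots$ with the increments of the sequence $l_q=\lim_n\frac1n\log V_q(T^n_x)$. These increments are the exponents of \cite[Theorem 1.3]{B}, where it is shown that they decrease to $l_\alpha$. Thus the earlier theorems describe an initial segment of $\Sigma$. The volume formula of \cite{B} is the case of \eqref{eq:volgrowth} in which $\la>l_\alpha$ and $E$ is a complement to $F^-_\la(x)$ in $\Bc$. Proposition \ref{prop:criterion} gives a class of cocycles for which all exponents below $l_\alpha$ have finite multiplicity.
\end{rmk}

Under exactly the hypotheses of \cite{B}, we can add the following to the theorem proved there.

\begin{thm}\label{thm:uniform}
Let $\Bc$ be any Banach space. Suppose that $T$ is a pointwise limit, in operator norm, of finite-valued measurable maps, and that \eqref{eq:int} holds.
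\begin{enumerate}
\item For a.e.\ $x$ and every integer $1\le q\le\dim\Bc$, a prevalent $q$-tuple in $\Bc$ spans a subspace $E$ with $\frac1n\log\det(T^n_x|E)\to l_q$.
\item Let $S\subset\Bc$ be a separable subspace. For a.e.\ $x$, formula \eqref{eq:volgrowth} holds for every finite dimensional $E\subset S$ such that, for every nonzero $v\in E$, $\chi(x,v)$ is an exponent of finite multiplicity at $x$.
\end{enumerate}
\end{thm}

One would like an MET for all vectors, or at least a vector of exact growth for each exponent. Both statements are false, and the limitations in the two theorems above are necessary.

\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item Every function $m$ obeying the restrictions in Theorem \ref{thm:main}(1) is the multiplicity function of a single diagonal operator on $\ell^2$.
\item There is an operator $A$ on $\ell^2$ with $\Sigma=\{0\}$, and a vector $v$, such that $\frac1n\log|A^nv|$ does not converge.
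\item There is a strongly measurable cocycle on $\ell^2$ with $\|T_x^{\pm1}\|\le e$ and $\Sigma=[0,1]$ such that, for a.e.\ $x$, there is no $v$ for which $\frac1n\log|T^n_xv|$ converges to a point of $(0,1)$.
\item There is an i.i.d.\ product of two operators on a nonseparable Hilbert space such that, for a.e.\ $x$, $m(x,0)=1$ and $\frac1n\log|T^n_xv|$ diverges for every $v$ with $\chi(x,v)=0$.
\end{enumerate}
\end{thm}

By (2), finite multiplicity is needed in Theorem \ref{thm:main}(2), and ``prevalent'' cannot be replaced by ``every'' in Theorem \ref{thm:main}(4). By (3), closedness is needed in Theorem \ref{thm:main}(4). By (4), the null set in Theorem \ref{thm:uniform}(2) must be allowed to depend on $S$.

\subsection{Notation}
\begin{enumerate}
\item $B_Y$ is the closed unit ball of $Y$, and $\langle v_1,\dots,v_q\rangle$ is the linear span of $v_1,\dots,v_q$.
\item Vector norms are written $|\cdot|$ and operator norms $\|\cdot\|$. We put $\log0=-\infty$.
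\item $a\approx b$ means that $a$ and $b$ agree up to a factor bounded above and below in terms of the dimension $q$ alone.
\end{enumerate}

\section{Volumes and Growth Rates for Sequences of Operators}

Nothing in this section involves the base dynamics, and the Banach spaces are arbitrary.

\subsection{Finite dimensional volumes}

We use two quantities from \cite{GQ15}. For vectors $w_1,\dots,w_q$ in a Banach space $Y$, put
\[
\vol(w_1,\dots,w_q)=\prod_{i=1}^qd(w_i,\langle w_j:j<i\rangle),\qquad
|w_1\wedge\dots\wedge w_q|=\sup_{\phi_i\in B_{Y^*}}\big|\det(\phi_i(w_j))\big| .
\]
The second is continuous, is a seminorm in each variable, and is multiplied by $|\det M|$ under a linear substitution $M$. Moreover
\begin{equation}\label{eq:volwedge}
\vol(w_1,\dots,w_q)\le|w_1\wedge\dots\wedge w_q|\le q!\,\vol(w_1,\dots,w_q).
\end{equation}
For the first inequality, use Hahn--Banach to choose $\phi_i$ which vanishes on $\langle w_j:j<i\rangle$ and equals the distance to this space at $w_i$. For the second, subtract from each $w_i$ a nearest point of $\langle w_j:j<i\rangle$. It follows that for $0\le k\le q$,
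\begin{equation}\label{eq:hadamard}
|w_1\wedge\dots\wedge w_q|\le q!\,|w_1\wedge\dots\wedge w_k|\,|w_{k+1}|\cdots|w_q| .
\end{equation}
By \cite[Lemma 1.2]{B}, the induced volume of the parallelepiped spanned by $w_1,\dots,w_q$ is $\approx\vol(w_1,\dots,w_q)$. Hence for any basis $v_1,\dots,v_q$ of $E$,
\begin{equation}\label{eq:det}
\det(A|E)\approx\frac{|Av_1\wedge\dots\wedge Av_q|}{|v_1\wedge\dots\wedge v_q|}.
\end{equation}

For $A\in L(Y,Y')$ let $D_q(A)=\sup\{|Av_1\wedge\dots\wedge Av_q|:v_i\in B_Y\}$. Then $D_1(A)=\|A\|$ and $D_q(A)\le q!\|A\|^q$. By Riesz's lemma, every finite dimensional space has a basis of unit vectors with $\vol=1$. Using such a basis in $E$, respectively in $\langle Av_1,\dots,Av_q\rangle$, we get
\begin{equation}\label{eq:D}
D_q(A)\approx V_q(A),\qquad D_q(A'A)\le D_q(A')D_q(A).
\end{equation}

\begin{lem}\label{lem:cramer}
Let $A\in L(Y,Y')$ with $D_k(A)>0$. There is a bounded projection $P$ on $Y$, of rank $k$, such that
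\[
|Pv|\le2k\cdot k!\,\frac{\|A\|^{k-1}}{D_k(A)}\,|Av|\quad(v\in Y),\qquad\|A|_{\ker P}\|\le2\,\frac{D_{k+1}(A)}{D_k(A)}.
\]
\end{lem}

\begin{proof}
Choose $u_1,\dots,u_k\in B_Y$ and functionals $\phi_1,\dots,\phi_k$ of norm at most one with $|\det(\phi_i(Au_j))|\ge\frac12D_k(A)$. Define $Pv=\sum c_ju_j$ by requiring $\phi_i(APv)=\phi_i(Av)$ for all $i$. Cramer's rule bounds each $|c_j|$ and gives the first estimate. If $v\in\ker P$ is a unit vector, adjoin $u_{k+1}=v$ and a functional $\phi_{k+1}$ norming $Av$. The last column of the enlarged matrix is $(0,\dots,0,|Av|)$, so $D_{k+1}(A)\ge\frac12D_k(A)|Av|$.
\end{proof}

\subsection{Gaps and closed slow spaces}

Let $A_n\in L(Y,Y_n)$, $n\ge0$, be operators between Banach spaces, with $Y_0=Y$ and $A_0=\Id$. Define $\chi(v)=\limsup\frac1n\log|A_nv|$, and define $F_\la$, $F^-_\la$, $m(\la)$ and $\Sigma$ accordingly. For $\theta\in\R$ put
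\[
N_\theta(v)=\sup_{n\ge0}e^{-n\theta}|A_nv|,\qquad G_\theta=\{v\in Y:N_\theta(v)<\infty\}.
\]
The norm $N_\theta$ dominates $|\cdot|$ and is lower semicontinuous on $Y$, so $(G_\theta,N_\theta)$ is a Banach space. Also $F^-_\theta\subset G_\theta\subset F_\theta$.

\begin{lem}\label{lem:baire}\leavevmode
\begin{enumerate}
\item[(a)] If $W\subset F_\la$ is a closed subspace of $Y$, then $\limsup\frac1n\log\|A_n|_W\|\le\la$.
\item[(b)] If $m(\la)<\infty$, then $F^-_\la=F_a$ for some $a<\la$, and both $F_\la^-$ and $F_\la$ are closed in $Y$.
\item[(c)] The set $\Sigma\cap(-\infty,\la]$ is empty or has a largest element. The space $F_\la$ is closed unless $m=\infty$ on some interval $(\la,\la+\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the uniform boundedness principle, applied to $e^{-n\theta}A_n|_W$ for each $\theta>\la$.

For (b), regard $F_\la=\bigcap_kG_{\la+1/k}$ as a Fr\'echet space with the norms $N_{\la+1/k}$. Let $E$ be a complement to $F^-_\la$ in $F_\la$; it is finite dimensional. The sets
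\[
kB_E+\{v:N_{\la-1/k}(v)\le k\},\qquad k\in\N,
\]
cover $F_\la$. Each is the sum of a compact set and a closed set in the Fr\'echet topology, and so is closed. By Baire's theorem one of them has an interior point. With $a=\la-1/k$ for this $k$, the subspace $E+G_a$ is therefore all of $F_\la$. Since $G_a\subset F_\la^-$ and $E\cap F^-_\la=\{0\}$, we obtain $F^-_\la=G_a=F_a$.

Now fix $\theta\in(a,\la)$. Then $G_\theta=G_a$, and the open mapping theorem gives $N_a\le CN_\theta$ on this space. Choose $n_0\geq 1$ with $Ce^{-n_0(\theta-a)}\le\frac12$. For $v\in G_\theta$ and $n\ge n_0$,
\[
e^{-n\theta}|A_nv|\le e^{-n(\theta-a)}N_a(v)\le\tfrac12N_\theta(v).
\]
So the supremum defining $N_\theta(v)$ is attained at some $n<n_0$, whence $N_\theta(v)\le C'|v|$. Thus $N_\theta$ is equivalent to $|\cdot|$ on $F_\la^-$. Hence $F^-_\la$ is closed in $Y$, and so is $F_\la=E+F^-_\la$.

For (c), if $s=\sup(\Sigma\cap(-\infty,\la])$ were not attained, we would have $m(s)=0$, and (b) would give a gap below $s$. If $\la_k\downarrow\la$ and $m(\la_k)<\infty$, then $F_\la=\bigcap_kF_{\la_k}$ is closed by (b).
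\end{proof}

\subsection{A drop in volume growth bounds the multiplicity}

\begin{prop}\label{prop:ruelle}
Suppose that $A_n=T_{n-1}\cdots T_0$, where $T_n\in L(Y_n,Y_{n+1})$ and $\log^+\|T_n\|=o(n)$. Suppose that for some $\rho\in\R$ and $k\ge1$,
\[
\frac1n\log\|A_n\|\to\rho,\qquad\frac1n\log D_k(A_n)\to k\rho,\qquad\limsup_{n\to\infty}\frac1n\log D_{k+1}(A_n)<(k+1)\rho .
\]
Then $F^-_\rho$ has codimension at most $k$ in $Y$.
\end{prop}

\begin{proof}
Let $P_n$ be the projection given by Lemma \ref{lem:cramer} for $A_n$. If $\e>0$ is small, then for large $n$
\[
\|A_n\|\le e^{n(\rho+\e)},\qquad|P_nv|\le e^{-n(\rho-\e)}|A_nv|,\qquad\|A_n|_{\ker P_n}\|\le e^{n(\rho-10\e)}.
\]
Hence $\|P_n\|\le e^{2n\e}$. Using $A_{n+1}=T_nA_n$, we also get $\|P_{n+1}|_{\ker P_n}\|\le e^{-8n\e}$ for large $n$.

For $N$ large and $n\ge N$, put $Q_n=(\Id-P_n)\cdots(\Id-P_N)$. Its range lies in $\ker P_n$, so $\|Q_{n+1}-Q_n\|\le e^{-8n\e}\|Q_n\|$. Therefore $Q_n$ converges to an operator $Q$, and
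\[
\|Q_n\|\le Ce^{2N\e},\qquad\|Q-Q_n\|\le Ce^{2N\e-8n\e},
\]
with $C$ independent of $n$ and $N$. Fix $N$ so large that $\|Q-Q_N\|<1$. Then $Q+P_N=\Id+(Q-Q_N)$ is invertible, so $QY$ has codimension at most $k$. Finally,
\[
\|A_nQ\|\le\|A_nQ_n\|+\|A_n\|\,\|Q-Q_n\|=O(e^{n(\rho-7\e)}),
\]
so $QY\subset F^-_\rho$.
\end{proof}

\subsection{Generic subspaces}

\begin{lem}\label{lem:prevalent}
Let $A_n\in L(Y,Y_n)$ be any sequence, and let $q\le\dim Y$. A prevalent tuple $(v_1,\dots,v_q)\in Y^q$ is linearly independent and satisfies
\[
|A_nv_1\wedge\dots\wedge A_nv_q|\ge\tfrac12n^{-4q}D_q(A_n)\qquad\text{for all large }n.
\]
Consequently, if $\frac1n\log V_q(A_n)$ converges, then $\frac1n\log\det(A_n|\langle v_1,\dots,v_q\rangle)$ has the same limit.
\end{lem}

\begin{proof}
For each $n\ge1$ choose $u^n_j\in B_Y$ and functionals $\phi^n_i$ of norm at most one with $|\det(\phi_i^n(A_nu^n_j))|\ge\frac12D_q(A_n)$. Let $t_n$ be independent and uniform on $[0,1]$, and put $u_j=\sum_nt_nn^{-2}u^n_j$. The law of $(u_1,\dots,u_q)$ has compact support.

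Fix $(w_1,\dots,w_q)\in Y^q$, fix $n$ with $D_q(A_n)>0$, and condition on all $t_l$ with $l\ne n$. Then $\det(\phi^n_i(A_n(w_j+u_j)))$ is a polynomial of degree $q$ in $t_n$, whose leading coefficient has modulus at least $\frac12n^{-2q}D_q(A_n)$. With probability at least $1-2qn^{-2}$, the point $t_n$ is at distance at least $n^{-2}$ from all its roots. By Borel--Cantelli, $v_j=w_j+u_j$ almost surely satisfies the stated inequality for all large $n$. Applying this also to the sequence $A_n=\Id$ gives linear independence. The last assertion follows from \eqref{eq:det} and \eqref{eq:D}.
\end{proof}

\section{Lyapunov Exponents for Cocycles without Compactness}

Except in Section \ref{sec:last}, we assume (M) and \eqref{eq:int}. We apply Section 2 to $A_n=T^n_x$ and its restrictions, and write $G_\theta(x)$ and $\Sigma(x)$ for the corresponding objects. Since $\chi(fx,T_xv)=\chi(x,v)$, the operator $T_x$ maps $F_\la(x)$ into $F_\la(fx)$ and induces an injection of $F_\la(x)/F_\la^-(x)$ into $F_\la(fx)/F^-_\la(fx)$. In particular,
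\begin{equation}\label{eq:monotone}
m(x,\la)\le m(fx,\la).
\end{equation}

\subsection{The spectrum is non-random}

By \eqref{eq:monotone} one expects each fixed $\la$ to have almost surely constant multiplicity. The difficulty is that there are uncountably many $\la$. Lemma \ref{lem:baire} reduces the question to countably many.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
For an open interval $I$ with rational endpoints, the set $\{x:\Sigma(x)\cap I\ne\emptyset\}$ is measurable by Lemma \ref{lem:meas}(a). It is forward invariant by \eqref{eq:monotone}, so it has measure $0$ or $1$. Hence, on a set $X_0$ of full measure, the closure of $\Sigma(x)$ equals a fixed closed set $K$. By Kingman's theorem, $\chi(x,\cdot)\le\lim\frac1n\log\|T^n_x\|<\infty$ almost surely, so $K$ is bounded above.

Let $K_0$ be the set of $\la\in K$ such that some interval $(\la-\delta,\la)$ misses $K$. This set is countable. Let $x\in X_0$. If $\la\notin K$, then $m(x,\la)=0$. If $\la\in K\setminus K_0$, then $\la$ is a limit from the left of points of $\Sigma(x)$, so $m(x,\la)=\infty$ by Lemma \ref{lem:baire}(b).

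If $\la\in K_0$, fix $\theta\in(\la-\delta,\la)$. Then $F^-_\la(x)=G_\theta(x)$ on $X_0$, so $m(\cdot,\la)$ is measurable by Lemma \ref{lem:meas}(c). By \eqref{eq:monotone} and ergodicity, it is almost surely constant. After discarding countably many null sets, the function $m(x,\cdot)$ is thus independent of $x$. The remaining assertions are Lemma \ref{lem:baire}(b).
\end{proof}

\subsection{Volume growth on the closures of the slow spaces}

\begin{lem}\label{lem:tempered}
Let $a_n:X\to[-\infty,\infty)$ be measurable, with $a_{n+k}\le a_n+a_k\circ f^n$ and $a_1^+\in L^1$. Let $\ell$ be the almost sure limit of $a_n/n$. For a.e.\ $x$, every real $\ell'>\ell$ and every $\e>0$, there is $C$ such that
\[
a_n(f^kx)\le n\ell'+\e|k|+C\qquad(n\ge1,\ k\ge0).
\]
If $f$ is invertible, this holds for all $k\in\Z$.
\end{lem}

\begin{proof}
It suffices to treat rational $\ell'$. The function $h=\sup_{n\ge1}(a_n-n\ell')^+$ is finite a.e., and $g=h-h\circ f\le(a_1-\ell')^+$. By Birkhoff's theorem, $(h-h\circ f^n)/n$ converges a.e.\ to $\int g\,d\mu\in[-\infty,\infty)$. It also tends to $0$ in probability, so $\int g\,d\mu=0$ and $h(f^nx)=o(n)$ a.e. If $f$ is invertible, the backward Birkhoff sums of $g$ give $h(f^{-n}x)=o(n)$ as well.
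\end{proof}

Let $\Lambda=\Q\cup K_0$, a countable set. For $b\in\Lambda$ let $Y_b(x)$ be the closure of $F_b(x)$, so that $T_xY_b(x)\subset Y_b(fx)$. By \eqref{eq:D}, Lemma \ref{lem:meas}(b) and Kingman's theorem \cite[\S1.5]{Kr}, the limits
\[
l_q(b)=\lim_{n\to\infty}\frac1n\log D_q(T^n_x|_{Y_b(x)})\in[-\infty,\infty)
\]
exist and are constant almost surely. Let $\Gamma$ be the set of points whose forward orbit (or full orbit, if $f$ is invertible) consists of points $x$ with the following properties:
\begin{itemize}
\item $m(x,\cdot)=m$, and $\log^+\|T_{f^nx}\|=o(n)$;
\item $\frac1n\log\|T^n_x\|$ and all the sequences defining the $l_q(b)$ converge to their almost sure limits;
\item the conclusion of Lemma \ref{lem:tempered} holds for $a_n(y)=\log\|T^n_y|_{Y_b(y)}\|$, for every $b\in\Lambda$.
\end{itemize}
This set has full measure. From now on $x\in\Gamma$.

\begin{lem}\label{lem:top}
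Let $b\in\Lambda$, and suppose that $\rho=l_1(b)>-\infty$. Then $\rho\in\Sigma$, and $l_q(b)=q\rho$ for every integer $1\le q\le m(\rho)$.
\end{lem}

\begin{proof}
Put $Y=Y_b(x)$. We have $\chi(x,\cdot)\le\rho$ on $Y$, and equality holds for some vector by Lemma \ref{lem:prevalent}. So $\rho\in\Sigma$. Also $l_q(b)\le q\rho$ for all $q$.

If equality holds for all $q$, we are done. Otherwise let $k\ge1$ be least with $l_{k+1}(b)<(k+1)\rho$; we must show that $m(\rho)\le k$. By Proposition \ref{prop:ruelle}, $Z=Y\cap F^-_\rho(x)$ has codimension at most $k$ in $Y$. By Lemma \ref{lem:baire}(b), applied to $T^n_x|_Y$, the subspace $Z$ is closed. It is a proper subspace of $Y$, so it cannot contain the dense subspace $F_b(x)$. Hence $\rho\le b$, and
\[
Y\subset F_\rho(x)\subset F_b(x)\subset Y .
\]
Thus $Y=F_\rho(x)$ and $Z=F^-_\rho(x)$, which gives $m(\rho)\le k$.
\end{proof}

\subsection{Exponents of finite multiplicity}\label{sec:finite}

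Suppose that $0<m=m(\la)<\infty$. Then $\la\in K_0$, and there is a rational $a<\la$ such that $F^-_\la=F_a$ on $\Gamma$. Write $Y=F_\la$ and $Z=F_a$. These are closed at each point of $\Gamma$, so they coincide with $Y_\la$ and $Y_a$. By Lemma \ref{lem:baire}(a), $l_1(\la)=\la$ and $l_1(a)\le a$. Fix $\beta\in(a,\la)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $0<4\e<\la-\beta$. By Lemma \ref{lem:tempered}, for large $n$ and for both $y=x$ and $y=f^nx$,
\begin{equation}\label{eq:upper}
\|T^n_y|_{Y(y)}\|\le e^{n(\la+\e)},\qquad\|T^n_y|_{Z(y)}\|\le e^{n\beta}.
\end{equation}
By Lemma \ref{lem:top}, $l_m(\la)=m\la$. So for large $n$, the range $E_n\subset Y(x)$ of the rank $m$ projection from Lemma \ref{lem:cramer} satisfies $|T^n_xw|\ge e^{n(\la-\e)}|w|$ for $w\in E_n$. In particular $E_n\cap Z(x)=\{0\}$, and so $Y(x)=E_n\oplus Z(x)$.

The quotient defining $\gamma_n(x,\la)$ is unchanged if we scale $v$ or add to it an element of $Z(x)$. We may therefore restrict to $v\in Y(x)$ with $d(v,Z(x))=1$ and $|v|\le2$. Write $v=w+z$ with $w\in E_n$ and $z\in Z(x)$. Then $|w|\ge1$ and $|z|\le3|w|$. Hence, for all $n$ beyond a threshold independent of $v$,
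\begin{equation}\label{eq:lower}
|T^n_xv|\ge(e^{n(\la-\e)}-3e^{n\beta})|w|\ge\tfrac12e^{n(\la-\e)}.
\end{equation}

To estimate the distance to $Z(f^nx)$, write $T^n_xv=u+z'$ with $z'\in Z(f^nx)$. It is enough to consider decompositions with $|u|\le|T^n_xv|$. For these, $|z'|\le4e^{n(\la+\e)}$, and $u\in Y(f^nx)$. Apply $T^n_{f^nx}$, and use \eqref{eq:upper} together with \eqref{eq:lower} at time $2n$:
\[
\tfrac12e^{2n(\la-\e)}\le|T^{2n}_xv|\le e^{n(\la+\e)}|u|+4e^{n(\la+\e+\beta)}.
\]
Since $\la+\e+\beta<2\la-3\e$, we get $|u|\ge\frac14e^{n(\la-3\e)}$ for large $n$. Thus
\[
\tfrac14e^{n(\la-3\e)}\le\gamma_n(x,\la)\le2\|T^n_x|_{Y(x)}\|\le2e^{n(\la+\e)}.
\]
As $\e$ is arbitrary, all the assertions follow.
\end{proof}

We record a consequence of the definition of $\gamma_n$. If $v\in F_\la(x)$ and $W$ is a subspace of $F_\la(x)$, then
\begin{equation}\label{eq:dist}
d(T^n_xv,T^n_xW)\ge\gamma_n(x,\la)\,d(v,W+F^-_\la(x)).
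\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Choose a basis $v_1,\dots,v_q$ of $E$ such that each of the finitely many distinct spaces $E\cap F_\la(x)$ is spanned by an initial segment. Fix $j$, and put $\la=\chi(x,v_j)$ and $W=\langle v_i:i<j\rangle$. Then $E\cap F^-_\la(x)\subset W\subset F_\la(x)$, so $v_j$ lies outside the closed subspace $W+F_\la^-(x)$. By \eqref{eq:dist} and item (2), $d(T^n_xv_j,T^n_xW)$ has exponential growth rate exactly $\la$. Take the product over $j$, and use \eqref{eq:volwedge} and \eqref{eq:det}.
\end{proof}

\subsection{Generic volume growth}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
The closedness criterion is Lemma \ref{lem:baire}(c). By Lemma \ref{lem:prevalent} and \eqref{eq:D}, it suffices to prove that
\[
\frac1n\log D_q(T^n_x|_F)\to\kappa_1+\dots+\kappa_q\qquad\text{for all }q\geq1\text{, whenever }F=F_\la(x)\text{ is closed}.
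\]
We use induction on $q$, for all such $\la$ at once. If there is no exponent in $(-\infty,\la]$, the limit is $-\infty$ by Lemma \ref{lem:baire}(a). Otherwise let $\rho=\kappa_1$. Then $F=F_\rho(x)$, and $\limsup\frac1n\log\|T^n_x|_F\|\le\rho$.

\smallskip
\noindent{\bf The case $q\le m(\rho)$.} The upper bound $q\rho$ is clear. If $\rho\in K_0$, the lower bound is Lemma \ref{lem:top} with $b=\rho$. If not, then $\rho$ is a limit of exponents from the left, and $m(\rho)=\infty$. There are two possibilities.

Suppose first that exponents of finite multiplicity accumulate at $\rho$ from the left. Take $q$ of them in $(\rho-\delta,\rho)$, choose a vector for each, and apply item (3) to the span. This gives the lower bound $q(\rho-\delta)$, for every $\delta>0$.

Otherwise, for small $\delta>0$, all exponents in $(\rho-\delta,\rho]$ have infinite multiplicity. Choose an exponent $\la'$ and a rational $b$ with $\rho-\delta<\la'<b<\rho$. Since $F$ is closed, $Y_b(x)\subset F$, and so $\la'\le l_1(b)\le\rho$. By Lemma \ref{lem:top}, $l_1(b)$ is an exponent. It therefore has infinite multiplicity, and the same lemma gives $l_q(b)=q\,l_1(b)\ge q(\rho-\delta)$. Letting $\delta\to0$ completes this case.

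\smallskip
\noindent{\bf The case $q>m=m(\rho)$.} Now $Z=F^-_\rho(x)$ is a closed space of the form $F_a(x)$, whose list of exponents is $\kappa_{m+1},\kappa_{m+2},\dots$. Let $e_1,\dots,e_m$ be unit vectors spanning a complement $E$ to $Z$ in $F$. We claim that, with $c,C>0$ independent of $n$,
\[
c\,\gamma_n(x,\rho)^m\,D_{q-m}(T^n_x|_Z)\le D_q(T^n_x|_F)\le C\,\|T^n_x|_F\|^m\,D_{q-m}(T^n_x|_Z).
\]
For the first inequality, apply \eqref{eq:volwedge} and \eqref{eq:dist} to the images of $z_1,\dots,z_{q-m},e_1,\dots,e_m$, where $z_i\in B_Z$. For the second, decompose each of $v_1,\dots,v_q\in B_F$ along the topological splitting $F=E\oplus Z$, and expand the wedge. Each nonzero term has at least $q-m$ factors from $T^n_xZ$, so \eqref{eq:hadamard} applies. The claim, item (2) and the induction hypothesis give the limit $m\rho+\kappa_{m+1}+\dots+\kappa_q$.
\end{proof}

\subsection{The splitting}\label{sec:split}

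\begin{proof}[Proof of Theorem \ref{thm:main}(5)]
We keep the notation $Y,Z,m,\beta$ of Section \ref{sec:finite}. Lemma \ref{lem:basis} provides measurable linear maps $s_x:\R^m\to Y(x)$ with
\begin{equation}\label{eq:section}
C^{-1}|c|\le d(s_xc,Z(x))\le|s_xc|\le C|c|\qquad(c\in\R^m),
\end{equation}
where $C$ depends only on $m$. There is a unique matrix $M_x$ such that $r_x=T_xs_x-s_{fx}M_x$ takes values in $Z(fx)$. It has a measurable graph as a function of $x$, and so is measurable. It is invertible, because $T_x$ is injective on $Y(x)/Z(x)$. Both $\|M_x\|$ and $\|r_x\|$ are at most a constant times $\|T_x\|$.

Write $M^n_x=M_{f^{n-1}x}\cdots M_x$. By item (2) and \eqref{eq:section}, $\frac1n\log\|(M^n_x)^{\pm1}\|\to\pm\la$. So the Birkhoff averages of $\log|\det M_x|$ converge to the finite limit $m\la$. This function has integrable positive part, so it is integrable. Since $\|M_x^{-1}\|\le\|M_x\|^{m-1}/|\det M_x|$, the function $\log^+\|M_x^{-1}\|$ is integrable too. Hence Lemma \ref{lem:tempered} applies to $\log\|(M^n_x)^{-1}\|$.

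Remove an invariant null set from $\Gamma$ for each of the countably many $\la$. Then for $x\in\Gamma$ and $\e>0$ there is $C'$ such that, for all $k\in\Z$ and $n\ge0$,
\[
\|(M^n_{f^kx})^{-1}\|\le C'e^{-n(\la-\e)+\e|k|},\qquad\|T^n_{f^kx}|_{Z(f^kx)}\|\le C'e^{n\beta+\e|k|},\qquad\|r_{f^kx}\|\le C'e^{\e|k|}.
\]
Define
\[
\sigma_x=s_x+\sum_{n\ge1}T^{n-1}_{f^{-n+1}x}\;r_{f^{-n}x}\;(M^n_{f^{-n}x})^{-1}.
\]
At the point $f^kx$, the $n$th term is $O(e^{3\e|k|-n(\la-\beta-4\e)})$. So the series converges, and $\log^+\|\sigma_{f^kx}\|=o(|k|)$. The sum is measurable, since its graph is. The map $\sigma_x-s_x$ takes values in $Z(x)$, and shifting the index of summation gives $T_x\sigma_x=\sigma_{fx}M_x$.

Thus $E_\la(x)=\sigma_x\R^m$ is an equivariant complement to $Z(x)$ in $Y(x)$. By \eqref{eq:section}, $1\le\|\pi_x\|\le C\|\sigma_x\|$, which gives the assertion about the projections. If $v=\sigma_xc\ne0$, then $v_{-n}=\sigma_{f^{-n}x}(M^n_{f^{-n}x})^{-1}c$, so $\limsup\frac1n\log|v_{-n}|\le-\la$. The matching lower bound follows from $|v|\le\|T^n_{f^{-n}x}|_{Y(f^{-n}x)}\|\,|v_{-n}|$ and Lemma \ref{lem:tempered}.
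\end{proof}

\subsection{Uniformly measurable cocycles, and a criterion for finite multiplicity}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The limits $l_q$ exist almost surely by \cite[Theorem 1.3(1)]{B}, so item (1) follows from Lemma \ref{lem:prevalent}.

For item (2), note that every $T_x$ lies in the norm closure of a countable set $\mathcal D\subset L(\Bc)$. Let $\Bc'$ be the closed span of $S$ and its images under finite products of elements of $\mathcal D$. This space is separable and invariant under every $T_x$, and the restricted cocycle satisfies (M). Multiplicities in $\Bc'$ are at most those in $\Bc$. So Theorem \ref{thm:main}(3), applied in $\Bc'$, gives the result.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $0<a_0\le a$ and $k$ be finite measurable functions on $X$, with $\log a_0,\log a\in L^1$. Suppose that $|T_xv|\ge a_0(x)|v|$ for all $v$, and that $|T_xv|\ge a(x)|v|$ on a subspace $R_x$ of codimension at most $k(x)$. Then almost surely $\dim F_\la(x)<\infty$ for all $\la<\int\log a\,d\mu$.
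\end{prop}

\begin{proof}
Let $\dim E=q$, put $H=E\cap R_x$ and $j=\dim E/H\le k(x)$, and let $p:E\to E/H$ be the quotient map. With compatible Lebesgue measures, every symmetric convex body $U\subset E$ satisfies
\[
\tbinom qj^{-1}|U\cap H|\,|pU|\le|U|\le|U\cap H|\,|pU| .
\]
The first inequality is due to Rogers and Shephard \cite{RS}, and the second holds because the central section is the largest. Apply the first to $U=B_E$ and the second to $U'=\{v\in E:|T_xv|\le1\}$. Since $U'\cap H\subset a^{-1}(U\cap H)$ and $U'\subset a_0^{-1}U$, the ratio $\det(T_x|E)=|U|/|U'|$ is at least $e^{q\psi_q(x)}$, where
\[
\psi_q=\max\Big\{\log a_0,\ \log a-\frac kq\log\frac{qa}{a_0}\Big\}.
\]
By dominated convergence, $\int\psi_q\,d\mu\to\int\log a\,d\mu$. By multiplicativity of the determinant and Birkhoff's theorem, for a.e.\ $x$ every $q$-dimensional subspace has lower volume growth rate at least $q\int\psi_q\,d\mu$. A $q$-dimensional subspace of $F_\la(x)$ has upper rate at most $q\la$, by \eqref{eq:hadamard} and \eqref{eq:det}. For large $q$ these are incompatible.
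\end{proof}

For example, let $\Bc$ be infinite dimensional, and let $T_x$ be an isometry, not necessarily onto, plus an operator of rank at most $k$. Assume (M), \eqref{eq:int} and a log-integrable lower bound $a_0\le1$. Then $l_\alpha=0$, and items (2), (3) and (5) of Theorem \ref{thm:main} apply to every negative exponent.

\appendix

\section{Proof of Theorem \ref{thm:sharp}}

\noindent{\bf Item 1.} Let $\Sigma=\{m>0\}$. Choose a countable dense subset of $\Sigma$ containing all points of $\Sigma$ which are isolated from the left. List its elements as $d_1,d_2,\dots$, repeating each $\la$ exactly $m(\la)$ times. Let $A=\operatorname{diag}(e^{d_k})\oplus0$. Then $\chi(v)=\sup\{d_k:v_k\ne0\}$.

If $\Sigma$ misses an interval $(\la-\delta,\la)$, the multiplicity of $\la$ for $A$ is the number of $k$ with $d_k=\la$, which is $m(\la)$. Otherwise $m(\la)=\infty$ by hypothesis, and the multiplicity for $A$ is infinite by Lemma \ref{lem:baire}(b).

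\medskip
\noindent{\bf Item 2.} This is the familiar weighted shift example. Fix a sequence $(h_k)_{k\ge0}$ in $\{0,1\}$ whose Ces\`aro averages have lower limit $0$ and upper limit $1$. Let $Ae_k=e^{-h_k}e_{k+1}$. Then $\|A\|\le1$ and $|A^nv|\ge|v_k|\,|A^ne_k|$, so every nonzero vector has exponent $0$. However, $\liminf\frac1n\log|A^ne_0|=-1$.

\medskip
\noindent{\bf Item 3.} Let $X$ be the group of dyadic integers $x=\sum_jx_j2^j$ with Haar measure, and let $fx=x+1$. For $k\ge1$ put
\[
p_k=2^{k^2},\qquad g_k(x)=(-1)^{x_{k^2}},\qquad T_x=\operatorname{diag}(e^{g_k(x)})_{k\ge1}.
\]
Along any orbit, $g_k$ alternates between runs of $+1$ and runs of $-1$, each of length $p_k$. So its Birkhoff sums are bounded in modulus by $p_k$. The time $t_k(x)$ of its first sign change is uniformly distributed on $\{1,\dots,p_k\}$. By Borel--Cantelli, for a.e.\ $x$ we have $t_k(x)>p_k/k^2$ for all large $k$, and $g_k(x)=1$ for infinitely many $k$. Fix such an $x$.

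Then $\|T^n_x\|=e^n$, finitely supported nonzero vectors have exponent $0$, and every nonzero vector has exponent in $[0,1]$. For $0\le\la<1$ the space $F_\la(x)$ is dense, and it is proper by Lemma \ref{lem:baire}(a). So it is not closed. By Lemma \ref{lem:baire}(b), $m=\infty$ on $[0,1)$, and then also at $1$. Thus $\Sigma=[0,1]$.

Suppose that $\frac1n\log|T^n_xv|\to\la\in(0,1)$. Put $n_k=kp_{k-1}$. For large $k$ we have $2n_k<t_j(x)$ for all $j\ge k$. Let $v^{(k)}$ be the part of $v$ supported on those $j\ge k$ with $g_j(x)=1$. The other coordinates grow by a factor at most $e^{p_{k-1}}=e^{o(n_k)}$ up to time $n_k$. Since $\la>0$, it follows that
\[
e^{n_k}|v^{(k)}|=|T^{n_k}_xv^{(k)}|=e^{\la n_k+o(n_k)}.
\]
But then $|T_x^{2n_k}v|\ge e^{2n_k}|v^{(k)}|=e^{(1+\la)n_k+o(n_k)}$. So $2\la\ge1+\la$, a contradiction.

\medskip
\noindent{\bf Item 4.} Let $f$ be the one-sided shift on $X=\{0,1\}^{\N_0}$ with the fair Bernoulli measure. Using the axiom of choice, pick a point $r$ in each grand orbit which is not eventually periodic. Put $h(f^kr)=h_k$ for $k\ge0$, with $h_k$ as in Item 2, and put $h=0$ elsewhere. For every $x$ which is not eventually periodic, the Birkhoff averages of $h$ have lower limit $0$ and upper limit $1$.

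On $\ell^2(X\times\N_0)$, with orthonormal basis $\xi_{y,k}$, define operators $A_0$ and $A_1$ by
\[
A_i\xi_{y,k}=\begin{cases}e^{-h(y)}\,\xi_{fy,0}&\text{if }k=0\text{ and }y_0=i,\\ e\cdot\xi_{y,k+1}&\text{otherwise.}\end{cases}
\]
Each $A_i$ sends distinct basis vectors to multiples of distinct basis vectors, so it is bounded. Let $T_x=A_{x_0}$. Under $T^n_x$, every basis vector other than $\xi_{x,0}$ has exponent $1$. By orthogonality, so does every vector outside $\R\xi_{x,0}$. Finally, $|T^n_x\xi_{x,0}|=\exp(-\sum_{j<n}h(f^jx))$, whose upper growth rate is $0$ and whose lower growth rate is $-1$. \qed

\section{Measurability}

We use the measurable projection and selection theorems \cite[Theorems III.22 and III.23]{CV}. Let $S$ be a standard Borel space and let $G\subset X\times S$ be product measurable. Since $\Fc$ is complete, the projection of $G$ to $X$ belongs to $\Fc$, and on this projection there is a measurable map into $S$ whose graph lies in $G$.

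In particular, the supremum or infimum of a jointly measurable function over the sections of $G$ is measurable in $x$, and a map $X\to S$ with measurable graph is measurable. Under (M), the map $(x,v)\mapsto T^n_xv$ is jointly measurable, and so $\|T^n_x\|$ is measurable.

\begin{lem}\label{lem:meas}
Assume \textup{(M)}.
\begin{enumerate}
\item[(a)] The function $\chi$ is measurable on $X\times\Bc$. Hence $F_\la$ and $F^-_\la$ have measurable graphs, $x\mapsto d(v,F_\la(x))$ is measurable for each $v$, and $\{x:\Sigma(x)\cap I\ne\emptyset\}$ is measurable for each interval $I$.
\item[(b)] The function $x\mapsto D_q(T^n_x|_{\overline{F_b(x)}})$ is measurable.
\item[(c)] For $\theta<\la$, the set of $(x,v_1,\dots,v_k)$ such that the $v_i$ lie in $F_\la(x)$ and are linearly independent modulo $G_\theta(x)$ is measurable. Hence so is $x\mapsto\dim F_\la(x)/G_\theta(x)$.
\end{enumerate}
\end{lem}

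\begin{proof}
Part (a) is immediate from the preceding remarks.

For (b), by continuity we may replace the closure by $F_b(x)$. By Hahn--Banach, the quantity in question is the supremum of $|\det M|$ over all $v_1,\dots,v_q\in F_b(x)\cap B_\Bc$ and all $q\times q$ matrices $M$ satisfying
\[
\Big|\sum_jM_{ij}c_j\Big|\le\Big|\sum_jc_jT^n_xv_j\Big|\qquad\text{for all }i\text{ and all }c\in\Q^q .
\]
These conditions define a product measurable set.

For (c), by compactness of the unit sphere of $\R^k$, some nontrivial combination of the $v_i$ lies in $G_\theta(x)$ if and only if
\[
\sup_n\ \min_{|c|=1}\ \max_{j\le n}\ e^{-j\theta}\Big|\sum_ic_iT^j_xv_i\Big|<\infty .
\]
The minimum may be computed as an infimum over a countable dense set, so this condition is measurable.
\end{proof}

\begin{lem}\label{lem:basis}
In the setting of Section \ref{sec:finite}, there are measurable maps $e_1,\dots,e_m:\Gamma\to\Bc$, with $e_i(x)\in Y(x)$, such that $s_xc=\sum_ic_ie_i(x)$ satisfies \eqref{eq:section}.
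\end{lem}

\begin{proof}
We have $Z(x)=G_\beta(x)$. By Lemma \ref{lem:meas}(c) we can select measurably $u_1(x),\dots,u_m(x)\in Y(x)$ which are independent modulo $Z(x)$. Put $W_i(x)=Z(x)+\langle u_j(x):j<i\rangle$. The distance $d_i(x)=d(u_i(x),W_i(x))$ is positive. It is measurable, being an infimum over $Z(x)\times\R^{i-1}$. Select measurably $w_i(x)\in W_i(x)$ with $|u_i-w_i|\le2d_i$, and put $e_i=(u_i-w_i)/d_i$.

Then $|e_i|\le2$ and $d(e_i,W_i)=1$. The upper bound in \eqref{eq:section} is clear. The lower bound follows by downward induction on $i$ from $|c_i|\le d(s_xc,Z(x))+2\sum_{j>i}|c_j|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A. Blumenthal, \emph{A volume-based approach to the multiplicative ergodic theorem on Banach spaces}, Discrete Contin. Dyn. Syst. 36 (2016), 2377--2403; arXiv:1502.06554.

\bibitem{BHL} L. Bowen, B. Hayes and Y. Lin, \emph{A multiplicative ergodic theorem for von Neumann algebra valued cocycles}, arXiv:2006.13293.

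\bibitem{CV} C. Castaing and M. Valadier, \emph{Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{Da} J. Dane\v{s}, \emph{On local spectral radius}, \v{C}asopis P\v{e}st. Mat. 112 (1987), 177--187.

\bibitem{FLQ} G. Froyland, S. Lloyd and A. Quas, \emph{A semi-invertible Oseledets theorem with applications to transfer operator cocycles}, Discrete Contin. Dyn. Syst. 33 (2013), 3835--3860.

\bibitem{VR} M. Ghani Varzaneh and S. Riedel, \emph{Oseledets splitting and invariant manifolds on fields of Banach spaces}, arXiv:1912.07985.

\bibitem{GQ14} C. Gonz\'alez-Tokman and A. Quas, \emph{A semi-invertible operator Oseledets theorem}, Ergodic Theory Dynam. Systems 34 (2014), 1230--1272.

\bibitem{GQ15} C. Gonz\'alez-Tokman and A. Quas, \emph{A concise proof of the multiplicative ergodic theorem on Banach spaces}, J. Mod. Dyn. 9 (2015), 237--255.

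\bibitem{HSY} B. Hunt, T. Sauer and J. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.

\bibitem{KM} A. Karlsson and G. Margulis, \emph{A multiplicative ergodic theorem and nonpositively curved spaces}, Comm. Math. Phys. 208 (1999), 107--123.

\bibitem{Kr} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem{Lee} G. Lee, \emph{Constructing the Oseledets decomposition with subspace growth estimates}, arXiv:2110.13226.

\bibitem{LL} Z. Lian and K. Lu, \emph{Lyapunov exponents and invariant manifolds for random dynamical systems in a Banach space}, Mem. Amer. Math. Soc. 206 (2010), no. 967.

\bibitem{M} R. Ma\~n\'e, \emph{Lyapounov exponents and stable manifolds for compact transformations}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 522--577.

\bibitem{Mu} V. M\"uller, \emph{Local behaviour of operators}, Banach Center Publ. 30 (1994).

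\bibitem{O} V. I. Oseledets, \emph{A multiplicative ergodic theorem. Characteristic Ljapunov exponents of dynamical systems}, Trudy Moskov. Mat. Ob\v{s}\v{c}. 19 (1968), 179--210.

\bibitem{RS} C. A. Rogers and G. C. Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. 33 (1958), 270--281.

\bibitem{R} D. Ruelle, \emph{Characteristic exponents and invariant manifolds in Hilbert space}, Ann. of Math. 115 (1982), 243--290.

\bibitem{T} P. Thieullen, \emph{Fibr\'es dynamiques asymptotiquement compacts. Exposants de Lyapounov. Entropie. Dimension}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987), 49--97.

\bibitem{Z} A. Zaidan, \emph{Effective multiplicative ergodic theorems for Banach space cocycles}, arXiv:2610.31921.

\end{thebibliography}

\end{document}
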